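\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\begin{document}

\noindent{\bf\Large Irreducibility of the quasinormal\\[4pt]
spectral curves of black branes\\[4pt]
(via the light cone)\par}

\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
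\end{center}
\noindent{\bf Abstract:}
The quasinormal frequencies of a planar black hole, as functions of complex momentum, form an analytic curve in $\C^2$. We prove that this curve is irreducible for the Schwarzschild-AdS brane of every boundary dimension $d\geq 3$, in each scalar, Maxwell and gravitational channel, and for neutral probe fields on every subextremal charged brane. In these cases a hydrodynamic gradient expansion determines, by analytic continuation, all quasinormal modes of its channel. Withers raised this possibility on the basis of numerical evidence.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

A black brane in anti-de Sitter space rings at infinitely many complex frequencies $\omega$, each a function of the momentum $k$. In some channels there is a frequency that tends to zero with $k$. Its power series is the hydrodynamic gradient expansion of the dual plasma. Withers \cite{W} summed such a series numerically, continued it through its branch cuts, and found other quasinormal frequencies on the other sheets. This suggests a question: \emph{Does the gradient expansion determine the entire quasinormal spectrum?}

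The frequencies are the zeros of an entire function of $(\omega,k^2)$, whose zero set is called the spectral curve \cite{GKST}. Analytic continuation reaches one irreducible component of the curve and nothing else. So the question is whether the curve is irreducible.

Individual branch points, or level crossings, have been located numerically \cite{W,GKST}. There are algorithms that recover every mode joined to the hydrodynamic one by a chain of level crossings \cite{GL,GLP}. That all modes are so joined is a hypothesis in those papers. It is false for the BTZ black hole, and we know of no earlier proof for any black brane\footnote{The analogous statement for the quartic oscillator was conjectured by Bender and Wu and proved by Eremenko and Gabrielov \cite{EG}, by a different method.}.

\medskip
We show that the spectral curve is irreducible, in every boundary dimension $d\geq3$, for:
\begin{itemize}
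\item The tensor, shear and sound channels of gravitational perturbations of the Schwarzschild-AdS brane. This includes the branes dual to the $\mathcal N=4$ plasma and to the M2 and M5 theories.
\item Neutral scalars of any dimension $\Delta>\frac d2-1$, and both channels of a probe Maxwell field, on the Schwarzschild-AdS brane and on every subextremal Reissner-Nordstr\"om-AdS brane.
\end{itemize}
This is Theorem \ref{thm:main}. It follows that any one dispersion relation determines all others in its channel (Corollary \ref{cor:rec}). We also find an infinite sequence of level crossings (Corollary \ref{cor:cross}).

The coupled gravitational and electromagnetic perturbations of a charged brane, which are the ones computed in \cite{W}, are not covered. See Remark \ref{rem:charged}.

\subsection*{Intuition}

Write $s=-i\omega$ and $\lambda=-k^2$. The light cone is the parabola $\lambda=s^2$.

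For large real $s>0$, the radial equation is an eigenvalue problem for $\lambda$, with a narrow potential well at the conformal boundary. The well is an anharmonic oscillator, with levels $E_0<E_1<\ldots$ and spectral determinant $D(E)$. Each level gives a sheet of the curve,
\[
\lambda\;\approx\; s^2+\text{const}\cdot E_j\,s^{4/(d+2)}
\]
This scaling is known from the study of modes at large momentum \cite{FL,FUY}. The sheets stay apart as $s$ turns through the upper half-plane.

Something new happens close to the negative real axis. There the boundary condition at the horizon is best read as a monodromy condition, in the spirit of \cite{MN}. It compares two complex paths from the boundary into the black hole interior, one on each side of the horizon. The two paths see two rotated copies of the oscillator, and the curve becomes
\[
\text{const}\cdot e^{is/T}\;\approx\;\frac{D(E)}{D(\Omega E)}
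\qquad\qquad \Omega=e^{8\pi i/(d+2)}
\]
where $T$ is the temperature. This equation can be solved for $s$ along any path in the $E$-plane that avoids the zeros and poles of the right hand side. A path from near $E_j$ to near $E_{j'}$ therefore leads from sheet $j$ to sheet $j'$. All that is needed is that numerator and denominator do not cancel, which is so when $d\geq3$.

Proving irreducibility by finding a connected limiting curve at infinity is a familiar strategy for periodic operators \cite{KT}.

\subsection*{Outline}

All channels are instances of one equation on $0<z<1$,
\begin{equation}\label{eq:ode}
\frac{1}{z^m w}\big(z^m w f u'\big)'\;=\;\Big(\frac{s^2}{f}-\lambda+U\Big)u
\end{equation}
with the boundary at $z=0$ and the horizon at $z=1$. Section \ref{sec:ex} lists the channels, and Section \ref{sec:aa} isolates the properties of $f,w,U$ that we use.

Section \ref{sec:tech} states three technical theorems. The first says that every component of the curve runs out along the light cone, so that no component is overlooked. The other two describe the curve near the light cone, away from and close to the negative $s$-axis. They are proved in Section \ref{sec:proofs} and combined in Section \ref{sec:irr}.

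\section{Examples and counterexamples}\label{sec:ex}

The backgrounds are $z^{-2}(-f\,\dd t^2+f^{-1}\dd z^2+\dd\vec x^{\,2})$, where $\vec x\in\mathbb R^{d-1}$ and
\begin{equation}\label{eq:rn}
f\;=\;1-(1+q)z^d+qz^{2d-2}\qquad\qquad 0\leq q<\tfrac{d}{d-2}
\end{equation}
These are the subextremal Reissner-Nordstr\"om branes, and $q=0$ is Schwarzschild. Fields are proportional to $e^{st+ikx^1}$. We set $g=1-f$.

In every example, the condition of vanishing source at the boundary is that $u$ be holomorphic at $z=0$ with $u'(0)=0$. The assumptions of Section \ref{sec:aa} are verified for all three examples in Appendix \ref{app}.

\begin{example}\label{ex:probe}
For any $q$, neutral probe fields give \eqref{eq:ode} with $w=1$ and:
\begin{center}
\begin{tabular}{l|l|l}
field & $m$ & $U$\\ \hline
scalar, $\phi=z^\Delta u$ & $2\Delta-d+1$ & $\Delta z^{d-1-\Delta}(z^{\Delta-d}g)'$\\
transverse Maxwell, $A_\perp=z^{d-2}u$ & $d-1$ & $(d-2)g'/z$\\
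longitudinal Maxwell, $F_{zt}=z^{d-3}u$ & $d-3$ & $0$
\end{tabular}
\end{center}
Here $\Delta>\frac d2-1$. Tensor perturbations of the metric are the case $\Delta=d$. The last row contains the charge diffusion mode.
\end{example}

\begin{example}\label{ex:shear}
For $q=0$, the gravitational shear channel is \eqref{eq:ode} with $m=d-1$, $w=1$, $U=0$. This is \cite[(3.2)]{Ghosh} with index $\mathcal M=1-d$ and $r=1/z$, in Schwarzschild time.
\end{example}

\begin{example}\label{ex:sound}
For $q=0$, the gravitational sound channel is \eqref{eq:ode} with $m=d-3$ and
\[
w=\Big(1-\frac{d(d-1)z^{d-2}}{2\lambda}\Big)^{-2}
\qquad
U=-d(d-2)z^{d-2}\Big(1-\frac{d(d-1)z^{d-2}}{2\lambda}\Big)^{-1}
\]
This is the master equation of \cite{KI}, in the form \cite[(3.9)]{He}. The boundary condition is derived in \cite{He}.
\end{example}

\begin{counterexample}[$d=2$]
For a scalar on the BTZ black hole, $f=1-z^2$, the curve is the union of the parabolas $\lambda=(s+\Delta+2j)^2$ with $j=0,1,\ldots$, see \cite{BSS}. Here $\Omega=1$.
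\end{counterexample}

\begin{counterexample}[no horizon]
Take $f=w=1$ and $U=0$, and impose $u(1)=0$. The problem depends only on $\lambda-s^2$. Again the curve is an infinite union of parabolas.
\end{counterexample}

\section{Abstract assumptions}\label{sec:aa}

Fix an integer $d\geq3$ and a real number $m>-1$. We make four assumptions about \eqref{eq:ode}. The first three are:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item\label{a:f} $f$ is a real polynomial with $0<f<1$ on $(0,1)$, with $f(1)=0$ and $\kappa=-f'(1)>0$, and $g=1-f=az^d+O(z^{d+1})$ for some $a>0$.
\item\label{a:y} There is a $z_-\in(1,\infty]$ such that in the domain
\[
\Sigma\;=\;\{z\neq0\mid |\arg z|<\pi/d\}\setminus[z_-,\infty)
\]
$g$ has no zero, and $f$ has no zero other than $1$. The function\footnote{The root is positive on $(0,1)$. The residue at $1$ is $-1/\kappa$. So $y$ is defined modulo $2\pi i/\kappa$, and $\RE y$ is single-valued.}
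\[
y(z)\;=\;\int_0^z\frac{\sqrt g}{f}
\]
satisfies $\limsup\RE y<0$ at infinity and at every boundary point of $\Sigma$ other than $0$.
\item\label{a:w} $w$ and $U$ are functions of $z$ and $\eps=1/\lambda$. They are holomorphic in a neighborhood of $\C\times\{0\}$ and real for real arguments, and $w(z,0)=1$.
\end{enumerate}
For large $|\lambda|$, the Frobenius method gives two solutions:
\begin{itemize}
\item $u_0$ is holomorphic at $z=0$, with $u_0(0)=1$ and $u_0'(0)=0$.
\item $u_1$ is $(1-z)^{s/\kappa}$ times a function that is holomorphic at $z=1$ and has the value $1/\Gamma(1+2s/\kappa)$ there.
\end{itemize}
Both are holomorphic in $(s,\lambda)$ for all $s\in\C$, since the Gamma function cancels the poles of the Frobenius coefficients. So is the constant
\[
W(s,\lambda)\;=\;z^mwf\,(u_0u_1'-u_0'u_1)
\]
The last assumption is:
\begin{enumerate}[label=\textbf{(\roman*)},start=4]
\item\label{a:F} There is a function $\chi$, holomorphic and nonzero near $0$, such that $F(s,\lambda)=\chi(1/\lambda)\,W(s,\lambda)$ extends to an entire function on $\C^2$.
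\end{enumerate}
The \emph{spectral curve} is $\cC=\{F=0\}\subset\C^2$.

\medskip
\emph{Informal discussion.} By \ref{a:f} the horizon is nondegenerate, with temperature $\kappa/4\pi$. The function $y$ in \ref{a:y} is the WKB phase on the light cone, and \ref{a:y} says that no other singular point or turning point competes with the boundary. Assumptions \ref{a:w} and \ref{a:F} make room for the sound channel. If $w=1$ and $U$ is a real polynomial in $z$ alone, they hold with $\chi=1$. In that case $F=0$ says that the mode built from $u_0$ extends smoothly across the future horizon, which is the definition of a quasinormal mode in \cite{Warnick}.

\section{Main technical theorems, the light cone limit}\label{sec:tech}

Assume \ref{a:f} through \ref{a:F}. Let $v$ be the entire solution of
\begin{equation}\label{eq:model}
x^{-m}(x^mv')'\;=\;(x^d-E)\,v\qquad\qquad v(0)=1,\quad v'(0)=0
\end{equation}
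and set
\[
D(E)\;=\;\lim_{x\to+\infty}x^{m/2+d/4}\exp\big(-\tfrac{2}{d+2}x^{(d+2)/2}\big)\,v(x)
\]
By Lemma \ref{lem:D}, $D$ is entire, and its zeros $E_0<E_1<\ldots$ are simple and positive.

Given $s\neq0$ and a choice $\theta$ of its argument, define
\begin{equation}\label{eq:scale}
\tau\;=\;(a|s|^2)^{-1/(d+2)}e^{-2i\theta/(d+2)}
\qquad\qquad
E\;=\;\tau^2(\lambda-s^2)
\end{equation}
We use $(s,E)$ as holomorphic coordinates in place of $(s,\lambda)$. For positive $s$ we take $\theta=0$. Finally, set
\[
\Omega=e^{8\pi i/(d+2)}\qquad
\gamma=\pi\,\frac{2m+d}{d+2}\qquad
X(s)=e^{4\pi is/\kappa+i\gamma}
\]

\begin{theorem}\label{thm:reach}
Every irreducible component of $\cC$ contains a sequence of points along which $s$ is real and tends to $+\infty$, and $E$ stays bounded.
\end{theorem}

\begin{theorem}\label{thm:sector}
Let $c,K>0$. For $|\theta|\leq\pi-c$, $|E|\leq K$ and large $|s|$,
\[
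F\;=\;\rho_0\,D_0
\]
where $\rho_0,D_0$ are holomorphic in $(s,E)$, the factor $\rho_0$ has no zeros, and $D_0-D(E)\to0$ uniformly as $|s|\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:axis}
There is a $c_0\in(0,\frac\pi2)$ with the following property. Let $K>0$. For $|\theta-\pi|\leq c_0$, $|E|\leq K$ and large $|s|$,
\[
F\;=\;\rho\,\big(D_1-X(s)D_2\big)
\]
where $\rho,D_1,D_2$ are holomorphic in $(s,E)$, the factor $\rho$ has no zeros, and
\[
D_1-D(E)\to0\qquad\qquad D_2-D(\Omega E)\to0
\]
uniformly as $|s|\to\infty$.
\end{theorem}

Theorem \ref{thm:reach} follows from Lemmas \ref{lem:nodal} and \ref{lem:follow}. Theorems \ref{thm:sector} and \ref{thm:axis} are Lemmas \ref{lem:sector} and \ref{lem:axis}, with the factor $\chi(1/\lambda)$ absorbed into $\rho_0$ and $\rho$.

\section{Lemmas and proofs}\label{sec:proofs}

The letters $C$ and $c$ stand for positive constants that may change from line to line. We use standard facts about analytic curves, for which see \cite{Chirka}.

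\begin{lemma}\label{lem:vertical}
For every $s\in\C$ we have $F(s,\lambda)\neq0$ for all sufficiently negative $\lambda$. In particular, $\cC$ contains no line $\{s=\text{const}\}$.
\end{lemma}

\begin{proof}
Put $\lambda=-k^2$, $\nu=2s/\kappa$ and $1-z=\kappa r^2/(4k^2)$. In the variable $r^2$, equation \eqref{eq:ode} depends holomorphically on $k^{-2}$. At $k^{-2}=0$ it is the modified Bessel equation of order $\nu$. Therefore $(k/\sqrt\kappa)^\nu u_1\to I_\nu(r)$ as $k\to+\infty$, together with the $r$-derivative, for each $r>0$.

Fix $r>2|\nu|$ so large that $\RE(I_\nu'/I_\nu)(r)>0$, and let $z_1$ be the corresponding value of $z$. For large $k$ we get $\RE(\bar u_1u_1')<0$ at $z_1$.

For large $k$ we also have $f\geq f(z_1)$ on $[0,z_1]$, and so $|s|^2/f\leq k^2/2$ there. Since $w>0$,
\[
\RE\big(z^mwf\,\bar u_0u_0'\big)\big|_{z_1}
=\int_0^{z_1}z^mw\Big(f|u_0'|^2+\RE\Big(\frac{s^2}{f}+k^2+U\Big)|u_0|^2\Big)>0
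\]
So $u_0$ and $u_1$ are linearly independent.
\end{proof}

\begin{lemma}\label{lem:real}
Let $R$ be sufficiently large. There are $s_0,C>0$ such that for real $s>s_0$, every zero $\lambda$ of $F(s,\cdot)$ is real and satisfies $\lambda\geq s^2-C>R$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, replace $\eps$ by $t\eps$ in $w$ and $U$, and let $W_t$ be the resulting Wronskian. Suppose that $s>0$, $|\lambda|\geq R$ and $W_t(s,\lambda)=0$. Then $u=u_0$ is a multiple of $u_1$. Integration by parts produces no boundary terms, and
\begin{equation}\label{eq:energy}
\int_0^1z^mw\Big(f|u'|^2+\frac{s^2}{f}|u|^2\Big)\;=\;\int_0^1z^mw\,(\lambda-U)|u|^2
\end{equation}
Let $I$ be the left hand side with $w$ replaced by $1$, and let $J=\int_0^1z^m|u|^2$.

By \ref{a:w} we have $w(\lambda-U)=\lambda+\tilde w$, where $\tilde w$ is holomorphic at $\eps=0$ and real for real $\eps$. Hence, uniformly in $t$ and in $z\in[0,1]$,
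\[
|w-1|\leq\tfrac12\qquad|\tilde w|\leq C\qquad
|\IM w|+|\IM\tilde w|\leq C|\IM\eps|=C\,\frac{|\IM\lambda|}{|\lambda|^{2}}
\]
The real part of \eqref{eq:energy} gives $I\leq C|\lambda|J$. The imaginary part then gives
\[
|\IM\lambda|\,J\;\leq\;C\,\frac{|\IM\lambda|}{|\lambda|^{2}}\,(I+J)\;\leq\;\frac CR\,|\IM\lambda|\,J
\]
So $\lambda$ is real if $R$ is large. Then $w>0$, and \eqref{eq:energy} with $f\leq1$ gives $\lambda\geq s^2-C$. Choose $s_0$ with $s_0^2-C>R$.

It remains to exclude zeros in $|\lambda|<R$. For $s>s_0$, no $W_t$ vanishes on the circle $|\lambda|=R$, so all $W_t$ have the same winding number there. The function $W_0$ is entire in $\lambda$. For $t=0$ the identity \eqref{eq:energy} holds at every zero, with $w=1$ and $U$ real, so $W_0$ has no zeros in the disc. Thus $W_1=W$ has winding number zero. So does $\chi(1/\lambda)$. By the argument principle, $F(s,\cdot)$ has no zeros in the disc.
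\end{proof}

Enlarge $s_0$ so that $\tau\leq\frac12$ for $s>s_0$. Let $\cC_+$ be the part of $\cC$ on which $s$ is real and $s>s_0$. On $\cC_+$ the function $u_0$ is real. Let $n$ be the number of its zeros in $(0,1)$.

\begin{lemma}\label{lem:nodal}
On $\cC_+$ the number $n$ is finite and locally constant, and $|E|\leq C(1+n)^2$.
\end{lemma}

\begin{proof}
The zeros of $u_0$ in $(0,1)$ are simple. Locally uniformly on $\cC_+$, there are none near $0$ because $u_0(0)=1$, and none near $1$ because $u_0$ is a nonzero multiple of $u_1$. This proves the first claim.

Lemma \ref{lem:real} gives $E\geq-C$. On the interval $[\tau/2,\tau]$, the functions $z^mw$ and $z^mwf$ lie between two constant multiples of $\tau^m$, and
\[
\lambda-\frac{s^2}{f}-U\;=\;\frac{E}{\tau^2}-\frac{s^2g}{f}-U\;\geq\;\frac{E-C}{\tau^{2}}
\]
If $E>C$, then Sturm's comparison theorem gives $n\geq c\sqrt{E-C}-1$.
\end{proof}

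\begin{lemma}\label{lem:follow}
Let $\cK$ be an irreducible component of $\cC$. There is an integer $n_0$ such that for every $s>s_0$, some point $(s,\lambda)\in\cK$ has $n=n_0$.
\end{lemma}

\begin{proof}
We first show that $\cK$ meets $\cC_+$. Choose $\lambda_0$ such that $\cK$ is not the line $\{\lambda=\lambda_0\}$. Then $\Pi=\{s\mid(s,\lambda_0)\in\cK\}$ is discrete. On the connected set $\C\setminus\Pi$ consider
\[
s\;\mapsto\;-\log\,\inf\{|\lambda-\lambda_0|\mid(s,\lambda)\in\cK\}
\]
The complement of $\cK$ is a domain of holomorphy. So by Hartogs' theorem this function is subharmonic or identically $-\infty$\footnote{In a domain of holomorphy, minus the logarithm of the distance to the boundary in a fixed complex direction is plurisubharmonic \cite[Section 2.6]{H}.}.

If $\cK$ missed $\cC_+$, the function would be $-\infty$ on a real interval. Intervals are not polar, so it would be $-\infty$ everywhere. Then $\cK\subset\Pi\times\C$, contrary to Lemma \ref{lem:vertical}.

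Let $n_0$ be the value of $n$ at some point of $\cK\cap\cC_+$. Consider the set of $s\in(s_0,\infty)$ over which $\cK$ has a point with $n=n_0$. The projection $\cK\to\C$, $(s,\lambda)\mapsto s$, is open by Lemma \ref{lem:vertical}, and $n$ is locally constant. So this set is open. By Lemma \ref{lem:nodal} it is also closed in $(s_0,\infty)$.
\end{proof}

We turn to complex $s$. For $\delta>0$ let
\[
\cS\;=\;\big\{y\in\C\;\big|\;\RE y>-\delta\,\dist\big(\IM y,\tfrac{2\pi}{\kappa}\Z\big)\big\}
\qquad\qquad G\;=\;e^{-\kappa\cS}\cup\{0\}
\]
So $\cS$ is a half-plane with a zigzag edge that passes through $0$. Both $\cS$ and $G$ are simply connected domains.

\begin{lemma}\label{lem:Z}
If $\delta$ is small, then $\Phi=e^{-\kappa y}$ maps a bounded subdomain of $\Sigma$, which contains $(0,1]$, biholomorphically onto $G$. The function $Z(y)=\Phi^{-1}(e^{-\kappa y})$ on $\cS$ has period $2\pi i/\kappa$. Near $y=0$ it is a holomorphic function of $y^{2/(d+2)}$, with
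\[
Z(y)\;\sim\;\Big(\frac{d+2}{2\sqrt a}\,y\Big)^{2/(d+2)}
\]
\end{lemma}

\begin{proof}
The function $\Phi$ is holomorphic on $\Sigma$. Its only zero is a simple one at $z=1$. Near $z=0$ we have $y=\frac{2\sqrt a}{d+2}z^{(d+2)/2}(1+O(z))$ with a holomorphic error term. Thus $y^{2/(d+2)}$ is a local coordinate there, and the two edges of $\Sigma$ leave $y=0$ in the directions $\arg y=\pm(\frac\pi2+\frac\pi d)$.

Consider the cluster values of $\Phi$ at the boundary of $\Sigma$, including infinity. Those that come from a small disc about $z=0$ lie outside $G$ if $\delta$ is small, by what was just said. The others form a compact subset of $\{1<|\Phi|\leq\infty\}$, by \ref{a:y}. They stay away from $G\subset\{|\Phi|<e^{\pi\delta}\}$ if $\delta$ is small.

Hence $\Phi^{-1}(G)$ is bounded, and $\Phi:\Phi^{-1}(G)\to G$ is proper. Its degree is the number of zeros of $\Phi$, which is one. By injectivity, $Z$ agrees near $y=0$ with the inverse of the local coordinate.
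\end{proof}

Fix such a $\delta$. From now on $|\lambda|$ is so large that $U$ and $w$ are holomorphic, and $|w-1|\leq\frac12$, on a disc containing the closure of $\Phi^{-1}(G)$. Put
\[
P=z^mw\sqrt g\qquad\qquad\psi=P^{1/2}u\qquad\qquad\mu=\lambda-s^2
\]
and regard these as functions of $y\in\cS$. Since $s^2-\lambda f=s^2g-\mu f$, equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:liou}
\psi_{yy}=(s^2+\mathcal V)\,\psi
\qquad\qquad
\mathcal V=\frac{(P^{1/2})_{yy}}{P^{1/2}}+(U-\mu)\,\frac fg
\end{equation}
The potential $\mathcal V$ is a holomorphic function of $e^{-\kappa y}\in G$ that vanishes at the origin of $G$.

Let $\psi_0,\psi_1$ be the solutions on $\cS$ that correspond to $u_0,u_1$. Let $\psi_2$ be $\psi_1$ with $s$ replaced by $-s$. Then $e^{sy}\psi_1$ is a holomorphic function of $e^{-\kappa y}\in G$. Its value at the origin is
\[
\beta(s)\;=\;\frac{w(1)^{1/2}\,b^{s/\kappa}}{\Gamma(1+2s/\kappa)}
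\qquad\text{where}\quad b=\lim_{z\to1}\frac{1-z}{\Phi(z)}>0
\]
With the notation $[\psi,\phi]=\psi\phi_y-\psi_y\phi$ we have $W=[\psi_0,\psi_1]$.

The next lemma is a version of the Liouville-Green estimate along a progressive path \cite[Chapter 6]{Olver}. Set $\eta=\frac{d-2}{d+2}>0$. To a function $\Psi(Y)$ we associate
\[
A=\tfrac12e^{-Y}(\Psi+\Psi_Y)\qquad\qquad B=\tfrac12e^{-Y}(\Psi-\Psi_Y)
\]

\begin{lemma}\label{lem:AB}
Suppose that $\Psi_{YY}=(1+V)\Psi$ on a segment or ray $Y=te^{i\varphi}$, starting at $t=1$, with $\cos\varphi\geq c$ and $|V|\leq Ct^{-1-\eta}$. Let $M$ be the value of $|A|+|B|$ at $t=1$. Then for $1\leq t\leq t'$,
\[
|A(t)|\leq C'M\qquad\qquad|A(t')-A(t)|+|B(t)|\leq C'Mt^{-\eta}
\]
where $C'$ depends only on $c,C,\eta$.
\end{lemma}

\begin{proof}
We have $A_Y=\frac12V(A+B)$ and $B_Y=-2B-\frac12V(A+B)$. The propagator of the term $-2B$ has modulus at most $e^{-2c(t'-t)}$. By Duhamel's formula and Gr\"onwall's inequality, $|A|+|B|\leq M\exp\int|V|\,\dd t$. Insert this bound into the two integral equations.
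\end{proof}

For the model equation \eqref{eq:model}, put $Y=\frac{2}{d+2}x^{(d+2)/2}$ and $\Psi^\circ=x^{m/2+d/4}v$. Then
\[
\Psi^\circ_{YY}=(1+V^\circ)\Psi^\circ\qquad\qquad V^\circ=\text{const}\cdot Y^{-2}-Ex^{-d}
\]
For bounded $E$ and $|Y|\geq1$ we have $|V^\circ|\leq C|Y|^{-1-\eta}$. Let $A^\circ,B^\circ$ be associated to $\Psi^\circ$.

\begin{lemma}\label{lem:D}
For $|\arg Y|\leq\frac\pi2-c$, $|Y|\geq1$ and bounded $E$,
\[
|A^\circ-D(E)|+|B^\circ|\;\leq\;C|Y|^{-\eta}
\]
The function $D$ is entire, of order at most $\frac12+\frac1d<1$. It has infinitely many zeros, and they are simple and positive.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:AB}, $A^\circ$ converges and $B^\circ$ tends to zero along each ray, at the stated rate and uniformly. The limit is independent of the ray, because $A^\circ_Y=O(|Y|^{-1-\eta})$ on the arcs $|Y|=\text{const}$. On the positive ray it is $D(E)$, since $A^\circ+B^\circ=e^{-Y}\Psi^\circ$. So $D$ is entire.

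The rest is classical, see \cite{DDT}. Since $V^\circ$ is integrable at infinity, there is a solution asymptotic to $e^{-Y}$, and $2D$ is its Wronskian with $\Psi^\circ$. So the zeros of $D$ are the eigenvalues of $-x^{-m}\partial_xx^m\partial_x+x^d$ on $L^2(x^m\dd x)$, with the boundary condition in \eqref{eq:model}. This operator is self-adjoint and positive, with discrete spectrum. At a zero, Green's formula shows that $D'$ is a nonzero multiple of $\int x^mv^2$.

For the order, let $|E|\geq1$ and $x_1=|E|^{1/d}$. On $[0,x_1]$ we have $|x^d-E|\leq2|E|$. Comparison with a modified Bessel function bounds $v$ and $v'$ there by $\exp(C|E|^{1/2}x_1)$. Beyond $x_1$ we have $\int|V^\circ|\,\dd Y\leq C|E|^{1/2+1/d}$, and Gr\"onwall's inequality applies as in Lemma \ref{lem:AB}.
\end{proof}

Define two points of $\cS$, which represent the same point behind the horizon:
\[
y_\pm\;=\;\frac\pi\kappa\Big(-\frac\delta2\pm i\Big)
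\]
Given $c>0$, an \emph{admissible path} is one of the following, with its direction $\alpha$:
\begin{itemize}
\item A ray from $0$ with $|\alpha|\leq\frac\pi2-c$.
\item The segment from $0$ to $y_\pm$, with $\alpha=\pm(\frac\pi2+\arctan\frac\delta2)$.
\end{itemize}

\begin{lemma}\label{lem:transport}
Take an admissible path, and an argument $\theta$ of $s$ with $|\theta+\alpha|\leq\frac\pi2-c$. Define $\tau,E$ by \eqref{eq:scale}, and suppose that $|E|\leq K$. Put
\[
N=a^{1/4}\tau^{m/2+d/4}\qquad\qquad Y=sy\qquad\qquad\Psi=\psi_0/N
\]
where $\arg\tau=-2\theta/(d+2)$. Let $A_{\rm end},B_{\rm end}$ be the values of $A,B$ at the end of the path, or their limits in the case of a ray. Then
\[
A_{\rm end}-D(E)\to0\qquad\qquad B_{\rm end}\to0
\]
as $|s|\to\infty$, uniformly in $E$, $\theta$ and the path.
\end{lemma}

\begin{proof}
On admissible paths,
\[
\Big|\frac{(P^{1/2})_{yy}}{P^{1/2}}\Big|+\Big|\frac{Uf}{g}\Big|\leq C|y|^{-2}
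\qquad\qquad
\Big|\frac fg\Big|\leq C|y|^{-2d/(d+2)}
\]
Near $y=0$ this follows from Lemma \ref{lem:Z}. For large $y$ all three terms decay exponentially, and in between we use compactness. Moreover $|\mu|\leq C|s|^{4/(d+2)}$. Hence $\Psi_{YY}=(1+V)\Psi$ with
\[
|V|\;=\;|s|^{-2}|\mathcal V|\;\leq\;C|Y|^{-2}+C|Y|^{-2d/(d+2)}\;\leq\;C|Y|^{-1-\eta}
\]
for $|Y|\geq1$. Since $\arg Y=\theta+\alpha$, Lemma \ref{lem:AB} applies.

Next substitute $z=\tau x$ in \eqref{eq:ode}. Because $as^2\tau^{d+2}=1$, the result is
\[
\frac{1}{x^mw}(x^mwfu_x)_x\;=\;\Big(\frac{g(\tau x)}{a\tau^df}-E+\tau^2U\Big)u
\]
This depends holomorphically on $(\tau,\eps,E)$ and reduces to \eqref{eq:model} at $\tau=\eps=0$. Both $\tau$ and $\eps$ tend to zero as $|s|\to\infty$. So $u_0(\tau x)\to v(x)$ locally uniformly in $x\in\C$.

By Lemma \ref{lem:Z}, for fixed $|Y|$ the number $Z(Y/s)/\tau$ tends to the principal value of $(\frac{d+2}2Y)^{2/(d+2)}$. Therefore $A-A^\circ$ and $B-B^\circ$ tend to zero at $|Y|=t$, uniformly, for each fixed $t\geq1$.

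The case $t=1$ bounds $M$ in Lemma \ref{lem:AB}. For general $t$, Lemmas \ref{lem:AB} and \ref{lem:D} give $|A_{\rm end}-D(E)|\leq Ct^{-\eta}+o(1)$, and $t$ is arbitrary. Finally, $B_{\rm end}$ is zero for a ray and is $O(|s|^{-\eta})$ for a segment.
\end{proof}

\begin{lemma}\label{lem:sector}
Theorem \ref{thm:sector} holds with $W$ in place of $F$.
\end{lemma}

\begin{proof}
Use the ray with $\alpha=-\theta/2$. Then $|\alpha|$ and $|\theta+\alpha|$ are at most $\frac\pi2-\frac c2$. Along the ray, $e^{sy}\psi_1\to\beta(s)$ and $e^{sy}\partial_y\psi_1\to-s\beta(s)$. Evaluating $[\psi_0,\psi_1]$ at infinity gives
\[
W\;=\;-2s\beta(s)N\,A_{\rm end}
\]
The factor $-2s\beta(s)N$ is holomorphic, and it is nonzero because $s$ is not on the negative axis. Apply Lemma \ref{lem:transport}.
\end{proof}

On the negative axis $\beta$ has zeros, and no ray to the horizon is progressive. The following exact identity replaces the evaluation at infinity.

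\begin{lemma}\label{lem:mono}
For all $s$,
\[
e^{sy_+}\psi_0(y_+)-e^{sy_-}\psi_0(y_-)\;=\;-\frac{2\pi i}{\kappa\,w(1)}\,e^{sy_-}\psi_2(y_+)\,W
\]
\end{lemma}

\begin{proof}
Let $L\psi=e^{sy_+}\psi(y_+)-e^{sy_-}\psi(y_-)$. The functions $e^{sy}\psi_1$ and $e^{-sy}\psi_2$ have period $y_+-y_-=2\pi i/\kappa$. So
\[
L\psi_1=0\qquad\qquad L\psi_2=2i\sin(2\pi s/\kappa)\,e^{sy_-}\psi_2(y_+)
\]
Letting $\RE y\to\infty$ and using the reflection formula for $\Gamma$,
\[
[\psi_2,\psi_1]\;=\;-2s\beta(s)\beta(-s)\;=\;-\frac{\kappa\,w(1)}{\pi}\sin(2\pi s/\kappa)
\]
Now apply $L$ to the identity $[\psi_2,\psi_1]\,\psi_0=W\psi_2-[\psi_0,\psi_2]\,\psi_1$. This proves the lemma where the sine is nonzero, and by continuity everywhere.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $\RE s<0$, $|E|\leq K$ and $|s|$ is large, then $\psi_2(y_+)\neq0$.
\end{lemma}

\begin{proof}
Here $\beta(-s)\neq0$. On the half-line $y_++[0,\infty)$, the function $\phi=e^{-sy}\psi_2/\beta(-s)$ is bounded and satisfies
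\[
\phi(y)\;=\;1+\int_y^{y+\infty}\frac{e^{2s(y'-y)}-1}{2s}\,\mathcal V(y')\phi(y')\,\dd y'
\]
The fraction is bounded by $1/|s|$. The integral of $|\mathcal V|$ over the half-line is at most $C(1+|\mu|)$, and this is $o(|s|)$ because $\frac4{d+2}<1$. So $\phi=1+o(1)$.
\end{proof}

\begin{lemma}\label{lem:axis}
Theorem \ref{thm:axis} holds with $W$ in place of $F$, and $c_0=\frac12\arctan\frac\delta2$.
\end{lemma}

\begin{proof}
Let $|\theta-\pi|\leq c_0$. Lemma \ref{lem:transport} applies to the segment ending at $y_-$, with the argument $\theta$. It applies to the segment ending at $y_+$, with the argument $\theta-2\pi$.

Replacing $\theta$ by $\theta-2\pi$ multiplies $\tau$ by $e^{4\pi i/(d+2)}$. So it multiplies $E$ by $\Omega$, and $N$ by $e^{i\gamma}$. With $N$ and $E$ referring to $\theta$, define $D_1,D_2$ by
\[
\psi_0(y_-)=Ne^{sy_-}D_1\qquad\qquad\psi_0(y_+)=Ne^{i\gamma}e^{sy_+}D_2
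\]
These functions are holomorphic. Each is a value of $A_{\rm end}+B_{\rm end}$, so they have the required limits. The left hand side in Lemma \ref{lem:mono} equals $-Ne^{2sy_-}(D_1-X(s)D_2)$. By Lemma \ref{lem:nonzero} we can solve for $W$.
\end{proof}

\section{Irreducibility}\label{sec:irr}

\begin{theorem}[Irreducibility]\label{thm:main}
Under the assumptions of Section \ref{sec:aa}, the spectral curve $\cC$ is nonempty and irreducible, and $\dd F$ does not vanish identically on it. In particular this holds in Examples \ref{ex:probe}, \ref{ex:shear} and \ref{ex:sound}, for every $d\geq3$.
\end{theorem}

Equivalently, $F$ has zeros and is not a product of two entire functions that both have zeros. We prove the theorem after two lemmas, and then give two consequences.

Let $\cC^\circ=\{F=0,\ \dd F\neq0\}$. Its points are regular points of $\cC$. So a connected subset of $\cC^\circ$ lies in one irreducible component and meets no other.

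Since $d\geq3$, the number $\Omega$ is not real and positive. By Lemma \ref{lem:D}, the functions $D(E)$ and $D(\Omega E)$ have no common zero. Set
\[
Q(E)\;=\;\frac{D(E)}{D(\Omega E)}
\]
For each $j$, fix a closed disc $\Delta_j$ centered at $E_j$ that contains no pole and no other zero of $Q$.

\begin{lemma}\label{lem:sheet}
There are $S_j,T_j>0$ such that the following holds on
\[
\mathcal U_j=\big\{s\;\big|\;|s|>S_j,\ \ 0\leq\theta<\pi,\ \text{ and }\ \theta\leq\pi-c_0\text{ or }\IM s>T_j\big\}
\]
For each $s\in\mathcal U_j$, exactly one point of $\cC$ has $E\in\Delta_j$. These points form a connected subset $\cG_j$ of $\cC^\circ$.
\end{lemma}

\begin{proof}
Choose $T_j$ with $e^{-4\pi T_j/\kappa}\leq\frac12\min_{\partial\Delta_j}|Q|$. Then $|X(s)D(\Omega E)|\leq\frac12|D(E)|$ for $E\in\partial\Delta_j$ and $\IM s>T_j$.

Apply Rouch\'e's theorem in $\Delta_j$, using Theorem \ref{thm:sector} if $\theta\leq\pi-c_0$ and Theorem \ref{thm:axis} otherwise. For large $S_j$ it shows that $F$ has exactly one zero in $\Delta_j$, and that this zero is simple. So it depends continuously on $s$. The set $\mathcal U_j$ is connected, being a union of circular arcs that start on $(S_j,\infty)$.
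\end{proof}

\begin{lemma}\label{lem:bridge}
Let $t$ range over a compact interval or a closed disc. Let $E(t)$ and $\sigma(t)$ be continuous, with $E(t)$ never a zero or pole of $Q$, and with
\[
X(\sigma(t))=Q(E(t))
\]
For all large integers $\ell$ there is a continuous function $s_\ell(t)$ such that the point with coordinates $(s_\ell(t),E(t))$, and $\theta$ near $\pi$, lies in $\cC^\circ$. As $\ell\to\infty$ we have $s_\ell+\ell\kappa/2\to\sigma$ uniformly. If $E$ and $\sigma$ are holomorphic in $t$, then so is $s_\ell$.
\end{lemma}

\begin{proof}
Put $s=\sigma(t)-\ell\kappa/2+\zeta$ with $|\zeta|\leq\kappa/4$. For large $\ell$ this is in the range of Theorem \ref{thm:axis}, and $X(s)=Q(E(t))\,e^{4\pi i\zeta/\kappa}$. Hence
\[
D_1-X(s)D_2\;\longrightarrow\;D(E(t))\,\big(1-e^{4\pi i\zeta/\kappa}\big)
\]
uniformly in $t$ and $\zeta$. The limit has exactly one zero in $|\zeta|\leq\kappa/4$, a simple one at $\zeta=0$. Apply Rouch\'e's theorem and the implicit function theorem.
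\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:sheet}, $\cC^\circ$ is nonempty. Let $\cK$ be an irreducible component of $\cC$, and take the sequence in Theorem \ref{thm:reach}. By Theorem \ref{thm:sector}, $E$ tends to some zero $E_j$ of $D$ along a subsequence. So $\cK$ meets $\cG_j$, and therefore contains it.

It remains to join $\cG_j$ to $\cG_{j'}$ within $\cC^\circ$, for any $j\neq j'$. Choose a path $E(t)$, $0\leq t\leq1$, that avoids the zeros and poles of $Q$. Let it start in $\Delta_j$ and end in $\Delta_{j'}$, so close to the centers that
\[
|Q(E(0))|<e^{-4\pi T_j/\kappa}\qquad\qquad|Q(E(1))|<e^{-4\pi T_{j'}/\kappa}
\]
Taking a continuous logarithm gives $\sigma(t)$ with $X(\sigma(t))=Q(E(t))$. Then $\IM\sigma(0)>T_j$ and $\IM\sigma(1)>T_{j'}$.

For large $\ell$, Lemma \ref{lem:bridge} gives a path in $\cC^\circ$ with $s_\ell(0)\in\mathcal U_j$ and $s_\ell(1)\in\mathcal U_{j'}$. By the uniqueness in Lemma \ref{lem:sheet}, this path starts on $\cG_j$ and ends on $\cG_{j'}$.
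\end{proof}

A \emph{dispersion relation} is a germ of a holomorphic function $\lambda\mapsto s(\lambda)$, at any point of $\C$, such that $F(s(\lambda),\lambda)=0$.

\begin{corollary}\label{cor:rec}
Any two dispersion relations are analytic continuations of each other along a path in the $\lambda$-plane. The graphs of the continuations of any one of them lie in $\cC$ and cover it, except for a discrete set.
\end{corollary}

\begin{proof}
The curve is not a line $\{\lambda=\text{const}\}$, because $\lambda$ is unbounded on $\cG_0$. Since $\cC^\circ$ is nonempty and $\cC$ is irreducible, $\partial_sF$ vanishes only on a discrete subset of $\cC$. The complement $\cC^*$ of this subset is a connected Riemann surface, on which $\lambda$ is everywhere a local coordinate. The graph of every dispersion relation meets $\cC^*$. A path in $\cC^*$ between two such graphs projects to the required path. By the identity theorem, every continuation of a dispersion relation is again one.
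\end{proof}

This applies to the hydrodynamic modes. In the shear channel and in the longitudinal Maxwell channel we have $w=1$ and $U=0$. Expanding $u_0$ and $u_1$ to first order at $s=\lambda=0$ gives
\[
F\;=\;-s+\frac{\lambda}{m+1}+O(|s|^2+|\lambda|^2)
\]
So there is a dispersion relation $\omega=-ik^2/(m+1)+\ldots$ at $\lambda=0$, and its Taylor series is the gradient expansion. In the sound channel the gradient expansion is a convergent series in $k$ \cite{GKST}, which defines a dispersion relation at each small $\lambda\neq0$. In all three channels, the expansion determines the whole curve.

A \emph{level crossing} is a point of $\cC^\circ$ at which the projection to $\lambda$ is ramified. At such a point two or more frequencies meet, and they are permuted cyclically when $\lambda$ goes around it.

\begin{corollary}\label{cor:cross}
There are $\sigma_*,E_*\in\C$ and, for every large integer $\ell$, a level crossing with
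\[
s=\sigma_*-\ell\kappa/2+o(1)\qquad\qquad E=E_*+o(1)
\]
\end{corollary}

\begin{proof}
We first show that $H(E)=D'(E)D(\Omega E)-\Omega D(E)D'(\Omega E)$ has a zero. It is entire of order less than one, so otherwise it is constant. Then $H'(E_0)=0$, which says that $D''(E_0)=0$. But Hadamard's product for $D$ gives
\[
\frac{D''(E_0)}{D'(E_0)}\;=\;\sum_{j\geq1}\frac{2}{E_0-E_j}\;<\;0
\]
So let $H(E_*)=0$. The zeros of $D(E)$ and $D(\Omega E)$ are simple and distinct, so $E_*$ is none of them. Thus $Q$ is finite and nonzero at $E_*$, and $Q'(E_*)=0$.

On a small disc about $E_*$, choose a holomorphic $\sigma(E)$ with $X(\sigma)=Q$. Its derivative has an isolated zero at $E_*$. Lemma \ref{lem:bridge} gives pieces of $\cC^\circ$ of the form $s=s_\ell(E)$. On them $\lambda=s^2+E\tau^{-2}$ with $\tau^{-2}=o(|s|)$. So
\[
\frac{1}{2s_\ell}\,\frac{\dd\lambda}{\dd E}\;\longrightarrow\;\sigma'(E)
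\]
locally uniformly. By Hurwitz's theorem, $\dd\lambda/\dd E$ vanishes at points that tend to $E_*$. Take $\sigma_*=\sigma(E_*)$.
\end{proof}

\section{Remarks}

\begin{remark}\label{rem:charged}
On a charged brane, vector and scalar perturbations of the metric couple to the background Maxwell field. Their master equations contain the square root of an affine function of $\lambda$, so \ref{a:w} fails. The eigenvalue problem at positive $s$ is no longer self-adjoint, and we have no substitute for Lemmas \ref{lem:real} and \ref{lem:nodal}. We do not know whether those curves are irreducible.
\end{remark}

\begin{remark}
Corollary \ref{cor:rec} is not quantitative. The paths that we construct go out to large imaginary momentum, and the computations in \cite{W,GKST,GL} show that much shorter paths exist for the first few modes. We have no bound on the number of transport coefficients needed to locate a given mode to a given accuracy.
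\end{remark}

\begin{remark}
Theorem \ref{thm:axis} can be checked against a known identity. At $s=-\ell\kappa/2$, the solution $u_1$ is a multiple of the solution with the opposite exponent. So $F(s,\cdot)$ vanishes at the zeros of $F(-s,\cdot)$. Letting $\ell\to\infty$, one finds that
\[
D\big(e^{-4\pi i/(d+2)}E\big)-e^{i\gamma}D\big(e^{4\pi i/(d+2)}E\big)
\]
vanishes at every $E_j$. This is the $TQ$ relation for the anharmonic oscillator \cite{DDT}, with the correct phase.
\end{remark}

\appendix
\section{Verification of the assumptions}\label{app}

In all examples $m>-1$, and \ref{a:w} holds by inspection. In Examples \ref{ex:probe} and \ref{ex:shear}, \ref{a:F} holds with $\chi=1$. The two lemmas below supply the rest.

\begin{lemma}
The polynomial \eqref{eq:rn} satisfies \ref{a:f} and \ref{a:y}.
\end{lemma}

\begin{proof}
We have $g=z^d(1+q-qz^{d-2})$ and $\kappa=d-(d-2)q>0$, and $g$ increases on $(0,1)$. This gives \ref{a:f}.

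If $q=0$, put $z_-=\infty$. If $q>0$, then $f$ has exactly two positive zeros $1<z_-$, both simple. In that case $g$ has one zero $z_t>z_-$ in the closed sector, apart from the origin. By symmetry it suffices to treat the half-sector $0<\arg z<\pi/d$.

On the edge $z=te^{i\pi/d}$ we have $g=-\Gamma_t$, where
\[
\Gamma_t\;=\;t^d\big(1+q+qt^{d-2}e^{-2\pi i/d}\big)\qquad\qquad-2\pi/d<\arg\Gamma_t\leq0
\]
So $f=1+\Gamma_t$ has its argument in the same range.

For $q=0$, clearly $f$ has no zeros in the half-sector. For $q>0$, go around its boundary, passing above $1$ and $z_-$. The argument of $f$ changes by $-2\pi$ along the real axis, by $2\pi-2\pi/d$ along the arc at infinity, and by $2\pi/d$ along the edge. The total is zero, so again there are no zeros.

On the edge, $\sqrt g=i\Gamma_t^{1/2}$ and
\[
\frac{\dd y}{\dd t}\;=\;\frac{ie^{i\pi/d}}{\Gamma_t^{1/2}+\Gamma_t^{-1/2}}
\]
The denominator has its argument in $(-\frac\pi d,\frac\pi d)$. So $\dd y/\dd t$ has its argument in $(\frac\pi2,\frac\pi2+\frac{2\pi}d)$, and $\RE y$ strictly decreases from $0$ along the edge. Since $\sqrt g/f=O(|z|^{-3/2})$, the function $y$ has a limit at infinity in the half-sector. This limit has negative real part.

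It remains to consider the slit, for $q>0$. On $[z_t,\infty)$ the form $\dd y$ is imaginary, so $\RE y$ equals its value at infinity. On $(z_-,z_t)$ it is positive, so $\RE y$ is smaller still. Finally $\RE y\to-\infty$ at $z_-$.
\end{proof}

\begin{lemma}
Example \ref{ex:sound} satisfies \ref{a:F} with $\chi(\eps)=1-\frac12d(d-1)\eps$.
\end{lemma}

\begin{proof}
Here $f=1-z^d$ and $\kappa=d$. Put
\[
p=-\frac{\lambda}{d-1}\qquad h=p+\frac d2z^{d-2}\qquad M=s^2+pf-p^2z^2
\]
Then $w=p^2/h^2$ and $U=-2pzh'/h$. After cancelling $p^2$, equation \eqref{eq:ode} makes sense wherever $h\neq0$. To remove the singularity at $h=0$, consider the system
\begin{equation}\label{eq:sys}
\begin{aligned}
fu'&=pz\,u+h\,\phi_1\\
f\phi_1'&=-\big(pz+(d-3)f/z\big)\phi_1+\phi_2\\
f\phi_2'&=-2pzf\,u+(M-2zfh')\phi_1+pz\,\phi_2
\end{aligned}
\end{equation}
which is polynomial in $(s,p)$. Let $\Theta=h\phi_2-fh'\phi_1-Mu$.

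Where $h\neq0$, the first two equations define $\phi_1,\phi_2$ in terms of $u$, and substitution shows that \eqref{eq:ode} is equivalent to $\Theta=0$. Using
\[
f'=2z(p-h)\qquad zh''=(d-3)h'\qquad M'=-2pzh
\]
one finds that the third equation is then equivalent to $f\Theta'=pz\Theta$. So, where $h\neq0$, solutions of \eqref{eq:ode} correspond to solutions of \eqref{eq:sys} with $\Theta=0$.

At $z=0$ the system is Fuchsian, with residue matrix $\mathrm{diag}(0,3-d,0)$. No eigenvalue is a positive integer. So there is a unique holomorphic solution $(u^0,\phi_1^0,\phi_2^0)$ with initial value $(p,0,s^2+p)$, and it is entire in $(s,p)$. It has $\Theta(0)=0$, hence $\Theta=0$. For $p\neq0$ it follows that $u^0=pu_0$.

At $z=1$, the right hand side of \eqref{eq:sys} is given by a matrix with eigenvalues $p,s,-s$. An eigenvector for $-s$ is
\[
e\;=\;\big(h(1),\,-s-p,\,s^2-p^2\big)
\]
So there is a Frobenius solution
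\[
(u^1,\phi^1_1,\phi_2^1)\;=\;\frac{(1-z)^{s/d}}{\Gamma(1+2s/d)}\,\big(e+O(1-z)\big)
\]
It is holomorphic in $(s,p)$ away from the lines $2s+dj=0$ and $s+p+dj=0$, where $j=1,2,\ldots$ For this solution $\Theta$ vanishes identically. Indeed, a nonzero solution of $f\Theta'=pz\Theta$ has exponent $-p/d$ at $z=1$, which generically is not in $s/d+\Z$.

Hence $u^1=h(1)u_1$ near $z=1$, provided that $h(1)\neq0$. This formula extends the solution holomorphically to all $(s,p)$ with $h(1)\neq0$, that is, with $p\neq-d/2$. The parameters that remain are the points where the line $p=-d/2$ meets the lines above. They are isolated in $\C^2$, hence removable. Since \eqref{eq:sys} is regular on $(0,1)$, the solution is entire in $(s,p)$ for each $z\in(0,1)$.

For large $|\lambda|$ and every $z\in(0,1)$,
\[
\frac{z^{d-3}}{h}\big(u^0\phi_1^1-u^1\phi_1^0\big)
\;=\;\frac{z^{d-3}f}{h^2}\,p\,h(1)\,(u_0u_1'-u_0'u_1)
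\;=\;\frac{h(1)}{p}\,W
\]
and $h(1)/p=\chi(1/\lambda)$. The left hand side is holomorphic in $(s,p)$ wherever $h(z)\neq0$. Two different values of $z$ give extensions that agree, by the identity theorem, and together they cover $\C^2$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{W} Withers B., arXiv:1803.08058\\
\emph{Short-lived modes from hydrodynamic dispersion relations}
\bibitem{GKST} Grozdanov S., Kovtun P.K., Starinets A.O.\ and Tadi\'c P., arXiv:1904.12862\\
\emph{The complex life of hydrodynamic modes}
\bibitem{GL} Grozdanov S.\ and Lemut T., arXiv:2209.02788\\
\emph{Reconstruction of spectra and an algorithm based on the theorems of Darboux and Puiseux}
\bibitem{GLP} Grozdanov S., Lemut T.\ and Pedraza J.F., arXiv:2308.01371\\
\emph{Reconstruction of the quasinormal spectrum from pole-skipping}
\bibitem{EG} Eremenko A.\ and Gabrielov A., Comm.\ Math.\ Phys.\ 287 (2009), 431--457\\
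\emph{Analytic continuation of eigenvalues of a quartic oscillator}
\bibitem{FL} Festuccia G.\ and Liu H., arXiv:0811.1033\\
\emph{A Bohr-Sommerfeld quantization formula for quasinormal frequencies of AdS black holes}
\bibitem{FUY} Fuini J.F., Uhlemann C.F.\ and Yaffe L.G., arXiv:1610.03491\\
\emph{Damping of hard excitations in strongly coupled $\mathcal N=4$ plasma}
\bibitem{MN} Motl L.\ and Neitzke A., arXiv:hep-th/0301173\\
\emph{Asymptotic black hole quasinormal frequencies}
\bibitem{KT} Kn\"orrer H.\ and Trubowitz E., Comment.\ Math.\ Helv.\ 65 (1990), 114--149\\
\emph{A directional compactification of the complex Bloch variety}
\bibitem{Ghosh} Ghosh J.K., Loganayagam R., Prabhu S.G., Rangamani M., Sivakumar A.\ and Vishal V., arXiv:2012.03999\\
\emph{Effective field theory of stochastic diffusion from gravity}
\bibitem{KI} Kodama H.\ and Ishibashi A., arXiv:hep-th/0305147\\
\emph{A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions}
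\bibitem{He} He T., Loganayagam R., Rangamani M., Sivakumar A.\ and Virrueta J., arXiv:2202.04079\\
\emph{The timbre of Hawking gravitons: an effective description of energy transport from holography}
\bibitem{BSS} Birmingham D., Sachs I.\ and Solodukhin S.N., arXiv:hep-th/0112055\\
\emph{Conformal field theory interpretation of black hole quasi-normal modes}
\bibitem{Warnick} Warnick C.M., arXiv:1306.5760\\
\emph{On quasinormal modes of asymptotically anti-de Sitter black holes}
\bibitem{Chirka} Chirka E.M., Kluwer (1989)\\
\emph{Complex analytic sets}
\bibitem{H} H\"ormander L., North-Holland, third edition (1990)\\
\emph{An introduction to complex analysis in several variables}
\bibitem{Olver} Olver F.W.J., Academic Press (1974)\\
\emph{Asymptotics and special functions}
\bibitem{DDT} Dorey P., Dunning C.\ and Tateo R., arXiv:hep-th/0703066\\
\emph{The ODE/IM correspondence}
\end{thebibliography}}

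\end{document}
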